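\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\renewcommand{\Vec}{\mathrm{Vec}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\BrPic}{\mathrm{BrPic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
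\newcommand{\Z}{\mathcal{Z}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}

\begin{document}
\title{The Brauer-Picard group of a non-finite tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a tensor category over an algebraically closed field, not assumed to be finite or to have projective objects. We prove that its Brauer-Picard group is isomorphic to the group of braided autoequivalences of the Drinfeld center of its ind-completion, and that this center determines $\C$ up to Morita equivalence. For braided $\C$ we describe the Picard crossed module in the same terms. Over a perfect field $k$ the defect of the isomorphism is measured by $\Br(k)$ and $H^3(k,\mathbb{G}_m)$. Examples show that the ind-completion cannot be omitted.
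\end{abstract}

\maketitle

\section{Introduction}

An invertible bimodule between two associative algebras identifies their centers, but the bimodule can rarely be recovered from this identification. For tensor categories the center is a much finer invariant. An invertible bimodule category over a tensor category $\C$ acts on the Drinfeld center $\Z(\C)$, which gives a homomorphism
\begin{equation}
\label{small Phi}
\BrPic(\C)\to \Aut^{br}(\Z(\C))
\end{equation}
from the {\em Brauer-Picard group} of $\C$ to the group of braided autoequivalences of $\Z(\C)$. For fusion categories, Etingof, Nikshych, and Ostrik proved that \eqref{small Phi} is bijective \cite{ENO1} and that the center determines the Morita class \cite{ENO2}.

Davydov and Nikshych \cite[Theorems 4.1 and 4.3]{DN} stated the bijectivity of \eqref{small Phi} for finite tensor categories in characteristic zero. They deduced that for braided $\C$ the {\em Picard group} $\Pic(\C)$ corresponds to the autoequivalences trivializable on $\C$, a statement they attribute to Drinfeld. The strongest results known to us are those of Shimizu and Yadav \cite[Theorems B and D]{SY}. They point out that an algebra used in \cite{DN} need not be exact, and prove both statements, as equivalences of groupoids, for finite tensor categories over any algebraically closed field. Their proof builds on the theorem of Ostrik and Utiralova that the center of a finite tensor category determines its Morita class \cite[Corollary 5.14]{OU}.

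Finiteness is a severe restriction. It excludes representations of algebraic groups of positive dimension, spaces graded by infinite groups, and more generally comodules over any infinite dimensional Hopf algebra. It is also essential for the proofs in \cite{OU, SY}, which use the exactness of simple algebras in finite tensor categories \cite{CSZ} and end with a comparison of Frobenius-Perron dimensions.

In this paper we remove the finiteness assumption. Our results are as follows.

The map \eqref{small Phi} itself is in general neither injective nor surjective (Section~\ref{examples}). One has to use the center of the ind-completion $\hC$ of $\C$. For finite $\C$ this changes nothing, but in general $\Z(\hC)$ is much larger than the ind-completion of $\Z(\C)$, cf.\ \cite{ES}. We prove in Theorem~\ref{main} that
\begin{equation}
\label{big Phi}
\Phi: \BrPic(\C)\to \Aut^{br}(\Z(\hC))
\end{equation}
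is an isomorphism for {\em every} tensor category $\C$, in the sense of \cite{EGNO}, over an algebraically closed field of any characteristic. More precisely, the groupoid of invertible bimodule categories between two tensor categories is equivalent to the groupoid of braided equivalences between the centers of their ind-completions. We allow arbitrary locally presentable bimodule categories, and show that each invertible one comes from a simple algebra of finite length. In particular, $\Z(\hC)$ is a complete Morita invariant of $\C$ (Corollary~\ref{Morita cor}).

For any braided tensor category $\C$ we then identify $\Pic(\C)$ with the group of braided autoequivalences of $\Z(\hC)$ trivializable on $\C$. Its elements are represented by Azumaya algebras in $\C$, and it is part of a crossed module (Theorem~\ref{Picard} and Corollary~\ref{crossed}).

Finally, over a perfect field $k$ we construct in Theorem~\ref{perfect} an exact sequence
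\begin{equation}
\label{sequence}
\Br(k)\to \BrPic(\C)\xrightarrow{\Phi} \Aut^{br}(\Z(\hC))\xrightarrow{o} H^3(k,\mathbb{G}_m).
\end{equation}
For fusion categories the obstruction in $H^3(k,\mathbb{G}_m)$ was found by Sanford and Snyder \cite{SS}, and a sequence of this form is due to Sanford \cite{Sa}. We do not treat imperfect fields, over which already the rigidity of Deligne products is a difficulty, see \cite{CEOP}.

The constructions in \cite{ENO1, DN, OU, SY} start by transporting a Lagrangian algebra along the given equivalence of centers, and the idea of passing to a simple algebra obtained from it is that of \cite{OU}. We do the same with a coalgebra, which may have infinite length. In place of exactness and dimension counting we use a density lemma for simple algebras (Lemma~\ref{density}), modeled on the classical proof that central simple algebras are Azumaya. Even for finite categories this gives a proof that does not depend on \cite{CSZ}.

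Section~\ref{prelim} fixes conventions and collects properties of the induction functor to the center. In Section~\ref{central section} we construct the bimodule category attached to a braided equivalence and prove its uniqueness. The main theorems are deduced in Section~\ref{main section}. Section~\ref{perfect section} deals with perfect fields, and Section~\ref{examples} contains examples.

\section{Preliminaries}
\label{prelim}

\subsection{General conventions}

The base field $k$ is perfect. It is assumed algebraically closed only where we say so. Categories and functors are $k$-linear, associativity constraints are suppressed, and an identity morphism is often denoted by its object. We write $\Vec$ for the category of all vector spaces, and $\Vec_\Delta$ for that of right modules over a $k$-algebra $\Delta$. A functor is {\em cocontinuous} if it preserves small colimits.

We use Beck's theorem in two forms. A cocontinuous conservative right adjoint between cocomplete categories is monadic. An exact faithful left adjoint between abelian categories is comonadic.

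\subsection{Tensor categories}

A {\em tensor category} is an essentially small abelian rigid monoidal category $\C$ with $\End(\be)=k$, in which objects have finite length and morphism spaces have finite dimension. Our notation for duals is that of \cite{EGNO}, so that $\ev_Y: Y^*\ot Y\to \be$ and $\coev_Y:\be\to Y\ot Y^*$.

The ind-completion $\hC$ is a Grothendieck category. Its objects of finite length form $\C$, and every object is the union of its subobjects of finite length. The tensor product of $\hC$ is exact and cocontinuous in each variable, and tensoring with a nonzero object is faithful. An object of $\hC$ is {\em trivial} if it is a direct sum of copies of $\be$. As an abelian category, $\C$ consists of the finite dimensional comodules over a coalgebra \cite[Theorem 1.9.15]{EGNO}. We denote the corresponding exact faithful functor by $\omega:\hC\to\Vec$. It is not assumed to be monoidal.

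Let $\C^e=\C\bt\C^{\mathrm{op}}$ be the Deligne product of $\C$ and its monoidal opposite. One has $\Hom(X\bt X',Y\bt Y')=\Hom(X,Y)\ot\Hom(X',Y')$. Since $k$ is perfect, $\C^e$ is a tensor category, biexact bifunctors induce exact functors on it, and its simple objects are the indecomposable summands of the objects $S\bt S'$ with $S,S'$ simple. If $k$ is algebraically closed then $S\bt S'$ is simple. See \cite[\S 5]{D} and \cite[\S\S 1.11, 4.6]{EGNO}. The ind-completion $\hC^e=\hC\bt\hC^{\mathrm{op}}$ acts on $\hC$ by
\[
(X\bt X')\tr Y=X\ot Y\ot X'.
\]
This action is exact in each variable. The functor $\mu=-\tr\be:\hC^e\to\hC$ is faithful, because $\be\bt\be$ embeds in ${}^*V\ot V$ for every nonzero $V\in\C^e$.

\subsection{Module categories and the Brauer-Picard group}

A {\em module category} over $\hC$ is a locally presentable category with an action of $\hC$ that is cocontinuous in each variable. Bimodule categories are defined similarly. Functors between them are cocontinuous, unless they are introduced as right adjoints. Relative tensor products exist in this setting, see \cite{BJS}. We write $\M\bt_\C\M'$ for the product over $\hC$. It is generated under colimits by the objects $M\bt M'$.

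\begin{definition}
Let $\C,\D$ be tensor categories. A $(\hC,\hD)$-bimodule category $\M$ is {\em invertible} if there are a $(\hD,\hC)$-bimodule category $\M'$ and bimodule equivalences $\M\bt_\D\M'\simeq\hC$ and $\M'\bt_\C\M\simeq\hD$. Such categories and isomorphism classes of bimodule equivalences between them form a groupoid $\underline{\BrPic}(\C,\D)$. The {\em Brauer-Picard group} $\BrPic(\C)$ consists of the equivalence classes of invertible $(\hC,\hC)$-bimodule categories.
\end{definition}

\begin{remark}
\label{rigidity}
Rigidity has two standard consequences.

(a) The right adjoint of a $\hC$-module functor is a $\C$-module functor. If it preserves filtered colimits, it is a $\hC$-module functor.

(b) If a module category $\M$ is a Grothendieck category, the action is exact in each variable. Indeed, for $X\in\C$ the functor $X\ot-$ has both adjoints. The right exact functor $X\mapsto X\ot M$ is left exact on $\C$, since $\Hom(M',X\ot M)\cong\Hom(X^*\ot M',M)$. One then passes to filtered colimits.
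\end{remark}

\subsection{Algebras and coalgebras}

For an algebra $A$ in $\C$ we denote by $\hC_A$, ${}_A\hC$, and ${}_A\hC_A$ the categories of right modules, left modules, and bimodules in $\hC$. They are the ind-completions of $\C_A$, ${}_A\C$, and ${}_A\C_A$. The assignment $E\mapsto -\ot_A E$ identifies ${}_A\hC_A$ with the category of $\hC$-module endofunctors of $\hC_A$. The algebra $A$ is {\em simple} if it is a simple object of ${}_A\C_A$.

\begin{lemma}
\label{Morita}
Let $A$ be a nonzero algebra in $\C$ and put $\E={}_A\hC_A$.
\begin{enumerate}
\item[(i)] For a right $\hC$-module category $\M$, the product $\M\bt_\C\hC_A$ is the category of right $A$-modules in $\M$.
\item[(ii)] The $(\hC,\E)$-bimodule category $\hC_A$ is invertible, with inverse ${}_A\hC$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a module functor whose right adjoint is a cocontinuous conservative module functor. A relative tensor product with any module category preserves the adjunction, as well as the fact that the image of $f$ generates under colimits. So the resulting adjunction is monadic, and its monad is obtained from that of $f$ by tensoring. For the free module functor $f:\hC\to\hC_A$ this gives (i). In particular, ${}_A\hC\bt_\C\hC_A\simeq\E$.

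Next take the forgetful functor $f:\E\to\hC_A$. Its right adjoint ${}^*A\ot-$ is a cocontinuous right $\E$-module functor, and it is conservative because $A\neq0$. Hence $\hC_A\bt_\E{}_A\hC$ is monadic over ${}_A\hC$, with monad ${}^*A\ot-$. The same is true of $\hC$, by means of the forgetful functor ${}_A\hC\to\hC$ and its right adjoint ${}^*A\ot-$. The bimodule functor $\ot_A:\hC_A\bt_\E{}_A\hC\to\hC$ intertwines the two left adjoints and induces the identity on the monads. So it is an equivalence.
\end{proof}

\begin{lemma}
\label{subcoalgebra}
A nonzero coalgebra $\Lambda$ in $\hC$ has a nonzero subcoalgebra lying in $\C$.
\end{lemma}
\begin{proof}
Let $\delta$ be the comultiplication and $\delta^2:\Lambda\to\Lambda^{\ot3}$ its iterate. Choose a nonzero $X\subset\Lambda$ of finite length. The subobjects $\Lambda'\subset\Lambda$ with $\delta^2(X)\subset\Lambda\ot\Lambda'\ot\Lambda$ are closed under finite intersections, and one of them has finite length. So there is a smallest one, $\Lambda_0$. It lies in $\C$ and contains $X$ by the counit axiom. By coassociativity,
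\[
(\Lambda\ot\delta\ot\Lambda)\,\delta^2(X)=(\delta\ot\Lambda\ot\Lambda)\,\delta^2(X)\subset\Lambda\ot\Lambda\ot\Lambda_0\ot\Lambda.
\]
Thus $\delta^{-1}(\Lambda\ot\Lambda_0)$ is one of the $\Lambda'$, and $\delta(\Lambda_0)\subset\Lambda\ot\Lambda_0$. Similarly $\delta(\Lambda_0)\subset\Lambda_0\ot\Lambda$. Hence $\delta(\Lambda_0)\subset\Lambda_0\ot\Lambda_0$.
\end{proof}

\subsection{The center and the induction functor}
\label{induction}

An object of the center $\Z(\hC)$ is an object $Z\in\hC$ with a half braiding $c_{Z,X}:Z\ot X\xrightarrow{\sim}X\ot Z$, $X\in\hC$. The same symbol $c$ denotes the braiding of $\Z(\hC)$. A half braiding defined for $X\in\C$ extends uniquely to $\hC$. The forgetful functor $F:\Z(\hC)\to\hC$ is usually omitted from the notation.

Let $\mu^R$ be the right adjoint of $\mu$ and put $\bA=\mu^R(\be)$. Since $\mu$ preserves objects of finite length, $\mu^R$ preserves filtered colimits, and so $\mu^R(X)=(X\bt\be)\ot\bA$. One has
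\[
\bA=\int^{Y\in\C}Y^*\bt Y,
\]
with the counit $\mu(\bA)\to\be$ given by the maps $\ev_Y$. This is the formula $\int^Y\omega(Y)^*\ot\omega(Y)$ that recovers a coalgebra, as a bicomodule, from its comodules \cite[\S1.10]{EGNO}.

A half braiding on $Z$ is encoded by its mates $Y^*\ot Z\ot Y\to Z$. In this way $\Z(\hC)$ is the category of modules over the monad
\[
L(X)=\bA\tr X=\int^{Y\in\C}Y^*\ot X\ot Y,
\]
see \cite{DS, BV}. We regard $L$ as the left adjoint of $F$, with unit $\eta_X:X\to L(X)$. For $Z\in\Z(\hC)$, the morphism $L(Z\ot X)\to Z\ot L(X)$ adjoint to $Z\ot\eta_X$ is the coend of the isomorphisms
\begin{equation}
\label{projection}
c_{Z,Y^*}^{-1}\ot X\ot Y:\ Y^*\ot Z\ot X\ot Y\to Z\ot Y^*\ot X\ot Y.
\end{equation}
So it is invertible, and $L\dashv F$ is an adjunction of left $\Z(\hC)$-module functors.

Put $B=L(\be)$ and $\eta=\eta_\be$, and let $j_Y:Y^*\ot Y\to B$ be the structure maps of the coend. Define a natural transformation
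\[
\rho_Y=c_{B,Y}\circ(\eta\ot Y):Y\to Y\ot B,\qquad Y\in\hC.
\]
The unit axiom of the monad gives
\begin{equation}
\label{rho}
\rho_Y=(Y\ot j_Y)\circ(\coev_Y\ot Y),\qquad Y\in\C.
\end{equation}

\begin{lemma}
\label{L}
\begin{enumerate}
\item[(i)] Each $\eta_X$ is a monomorphism.
\item[(ii)] There is a nonzero $J\in\Z(\hC)$ such that $J\ot-$ carries all short exact sequences of $\hC$ to split ones.
\item[(iii)] The kernel of $\rho_Y-Y\ot\eta$ is the largest trivial subobject $\Hom(\be,Y)\ot\be$ of $Y$.
\item[(iv)] If $k$ is algebraically closed and $S\in\C$ is simple, then $j_S$ is a monomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Y\neq0$ the structure map $Y^*\bt Y\to\bA$ is adjoint to $\ev_Y$, hence nonzero. It is therefore a monomorphism if $Y^*\bt Y$ is simple. Since $\tr$ is exact, this gives (i) and (iv).

(ii) Injective objects of $\hC$ are closed under summands, extensions, filtered colimits, and tensoring on either side with objects of $\C$. Let $I\neq0$ be injective. Then $V\tr I$ is injective for simple $V\in\C^e$, and hence for all $V\in\hC^e$. So $J=L(I)$ is nonzero and $J\ot X$ is injective for all $X\in\hC$.

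(iii) By naturality the kernel contains all trivial subobjects. Conversely, let $X$ be a subobject of the kernel of finite length. Then $\rho_X=X\ot\eta$, so $j_X=\eta\circ\ev_X$ by \eqref{rho}. Thus the exact faithful functor $\mu$ kills the composition $X^*\bt X\to\bA\to\bA/(\be\bt\be)$. It follows that $X^*\bt X\to\bA$ factors through a map $\sum_i f_i\bt g_i:X^*\bt X\to\be\bt\be$, and that $\ev_X=\sum_i f_i\ot g_i$. By the zigzag identity $\id_X$ factors through a trivial object. So $X$ is trivial.
\end{proof}

\begin{corollary}
\label{nondegenerate}
If $Z\in\Z(\hC)$ satisfies $c_{W,Z}\,c_{Z,W}=\id$ for all $W\in\Z(\hC)$, then $Z$ is a direct sum of copies of the unit object of $\Z(\hC)$.
\end{corollary}
\begin{proof}
We have $\rho_Z=c_{Z,B}^{-1}(\eta\ot Z)=Z\ot\eta$, so the underlying object of $Z$ is trivial. By naturality $c_{W,Z}$ is then the obvious isomorphism for every $W$, and hence so is $c_{Z,W}$. By Lemma~\ref{L}(i) the same holds for $c_{Z,X}$ with $X\in\hC$ arbitrary.
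\end{proof}

\section{Bimodule categories attached to a braided equivalence}
\label{central section}

Throughout this section $\C$ and $\D$ are tensor categories. The symbols $L,B,\eta,\rho,J$ of Section~\ref{induction} now refer to $\D$.

\subsection{Central bimodule categories}

The following is a special case of the centered bimodules of \cite{BJS}.

\begin{definition}
Let $\alpha:\Z(\hD)\to\Z(\hC)$ be a monoidal equivalence. A $(\hC,\hD)$-bimodule category $\M$ is {\em $\alpha$-central} if it is equipped with natural isomorphisms
\[
\sigma_{Z,M}:\alpha(Z)\ot M\xrightarrow{\sim}M\ot Z,\qquad Z\in\Z(\hD),\ M\in\M,
\]
such that for all $X\in\hC$, $Y\in\hD$, and $W\in\Z(\hD)$
\begin{align}
\sigma_{Z,X\ot M}&=(X\ot\sigma_{Z,M})(c_{\alpha(Z),X}\ot M),\label{s1}\\
\sigma_{Z,M\ot Y}&=(M\ot c_{Z,Y})(\sigma_{Z,M}\ot Y),\label{s2}\\
\sigma_{Z\ot W,M}&=(\sigma_{Z,M}\ot W)(\alpha(Z)\ot\sigma_{W,M}).\label{s3}
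\end{align}
A bimodule functor between $\alpha$-central categories is {\em central} if it preserves $\sigma$. A {\em lift} of $\alpha$ is an invertible $\alpha$-central bimodule category.
\end{definition}

For example, $\hC$ with $\sigma=c$ is a lift of the identity. The relative tensor product of an $\alpha$-central and a $\beta$-central category is $\alpha\beta$-central, by composing the two families $\sigma$.

Let $\M$ be invertible. Since tensoring with $\M$ is an equivalence of $2$-categories, the assignments $Z'\mapsto Z'\ot-$ and $Z\mapsto-\ot Z$ are equivalences from $\Z(\hC)$ and from $\Z(\hD)$ to the category of bimodule endofunctors of $\M$. Conditions \eqref{s1} and \eqref{s2} say that $\sigma_{Z,-}$ is an isomorphism of bimodule functors, and \eqref{s3} prescribes the monoidal structure of $\alpha$. So there is a pair $(\alpha,\sigma)$, unique up to a unique isomorphism, that makes $\M$ a lift of $\alpha$. As in \cite{ENO1, DN}, up to the direction of the equivalence, we set $\Phi(\M)=\alpha$.

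The naturality of $\sigma_{Z,-}$ with respect to $\sigma_{W,M}$ reads
\begin{equation}
\label{naturality}
(\sigma_{W,M}\ot Z)\,\sigma_{Z,\alpha(W)\ot M}=\sigma_{Z,M\ot W}\,(\alpha(Z)\ot\sigma_{W,M}).
\end{equation}
By \eqref{s1} and \eqref{s3} the left side is $\sigma_{W\ot Z,M}(c_{\alpha(Z),\alpha(W)}\ot M)$. By \eqref{s2} and \eqref{s3} the right side is $(M\ot c_{Z,W})\,\sigma_{Z\ot W,M}=\sigma_{W\ot Z,M}(\alpha(c_{Z,W})\ot M)$. Hence $\Phi(\M)$ is braided. We obtain a functor
\begin{equation}
\label{Phi groupoid}
\Phi:\underline{\BrPic}(\C,\D)\to\underline{\mathrm{Eq}}^{br}(\Z(\hD),\Z(\hC))
\end{equation}
to the groupoid of braided equivalences and monoidal isomorphisms. It sends a bimodule equivalence $P:\M_1\to\M_2$ to the unique isomorphism $\Phi(\M_1)\cong\Phi(\M_2)$ for which $P$ is central. It carries relative tensor products to compositions.

From now on $\alpha:\Z(\hD)\to\Z(\hC)$ is a braided equivalence.

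\begin{lemma}
\label{endofunctors}
If $\M$ is a lift of $\alpha$, then $V\mapsto V\ot\id_\M$ is an equivalence from $\Vec$ to the category of central endofunctors of $\M$.
\end{lemma}
\begin{proof}
By \eqref{s1}, the bimodule functor $Z'\ot-$ is central if and only if $c_{\alpha(Z),Z'}\,c_{Z',\alpha(Z)}=\id$ for all $Z$. Apply Corollary~\ref{nondegenerate}.
\end{proof}

\begin{lemma}
\label{stability}
Let $\M$ be an $\alpha$-central bimodule category which is a Grothendieck category. A full subcategory closed under subobjects, colimits, and the action of $\hC$ is closed under the action of $\hD$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L}(i) and Remark~\ref{rigidity}(b), the object $M\ot Y$ embeds in $M\ot L(Y)\cong\alpha(L(Y))\ot M$.
\end{proof}

\subsection{Module functors over the center}

The category $\Z(\hD)$ acts on the left on $\hD$, and through $\alpha$ on $\hC$. Let $\N_\alpha$ be the category of cocontinuous $\Z(\hD)$-module functors $T:\hD\to\hC$. We denote their structure isomorphisms by
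\[
s_{Z,Y}:\alpha(Z)\ot T(Y)\xrightarrow{\sim}T(Z\ot Y).
\]
For $X\in\hC$ and $Y'\in\hD$ define module functors
\begin{align*}
(X\ot T)(Y)&=X\ot T(Y),&&\text{with structure }(X\ot s_{Z,Y})(c_{\alpha(Z),X}\ot T(Y)),\\
(T\ot Y')(Y)&=T(Y'\ot Y),&&\text{with structure }T(c_{Z,Y'}\ot Y)\,s_{Z,Y'\ot Y}.
\end{align*}
These are commuting actions of $\hC$ and $\hD$ on $\N_\alpha$. Set $\sigma_{Z,T}=s_{Z,-}$.

\begin{proposition}
\label{N}
The category $\N_\alpha$ is an $\alpha$-central bimodule category. As a left $\hC$-module category it is equivalent to the category of right comodules over a nonzero coalgebra $\Lambda$ in $\hC$.
\end{proposition}
\begin{proof}
That $\sigma_{Z,T}:\alpha(Z)\ot T\to T\ot Z$ is a morphism of module functors means that
\[
s_{Z\ot W,Y}\,(c_{\alpha(W),\alpha(Z)}\ot T(Y))=T(c_{W,Z}\ot Y)\,s_{W\ot Z,Y}
\]
for all $W\in\Z(\hD)$. This holds because $s$ is natural and $\alpha$ is braided. Identities \eqref{s1} and \eqref{s2} are the definitions of $X\ot T$ and $T\ot Y'$, and \eqref{s3} is the axiom of a module functor.

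Every $\Z(\hD)$-module functor $T:\hD\to\hC$, cocontinuous or not, is exact. Indeed, for a short exact sequence $\xi$ the sequence $\alpha(J)\ot T(\xi)\cong T(J\ot\xi)$ is split exact by Lemma~\ref{L}(ii), and $\alpha(J)\ot-$ is exact and faithful. (Injective objects are used in a similar way in \cite{CEOP}.) So $T$ is cocontinuous as soon as it preserves direct sums. It follows that $\N_\alpha$ is abelian, with kernels and colimits computed pointwise.

Consider the exact left $\hC$-module functor
\[
U:\N_\alpha\to\hC,\qquad T\mapsto T(\be).
\]
It is faithful, because $T(Y)$ embeds in $T(L(Y))\cong\alpha(L(Y))\ot T(\be)$. Evaluation at $\be$ identifies $\Z(\hD)$-module functors $\Z(\hD)\to\hC$ with objects of $\hC$, and then $U$ is precomposition with $F$. Since $L\dashv F$ is an adjunction of module functors, precomposition with $L$ is right adjoint to $U$. Explicitly, this right adjoint is
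\[
R(X)=\alpha(L(-))\ot X.
\]
It is cocontinuous, hence a $\hC$-module functor by Remark~\ref{rigidity}(a). So the comonad $UR$ is $-\ot\Lambda$ for a coalgebra $\Lambda$ with underlying object $UR(\be)=\alpha(B)\neq0$. Beck's theorem completes the proof.
\end{proof}

We call a nonzero algebra $A$ in $\C$ {\em adapted to $\alpha$} if the left $\hC$-module structure of $\hC_A$ extends to the structure of an $\alpha$-central bimodule category. We always fix such an extension.

\begin{corollary}
\label{adapted}
There is an algebra in $\C$ adapted to $\alpha$. Every nonzero quotient of an adapted algebra is adapted. In particular, there is a simple adapted algebra.
\end{corollary}
\begin{proof}
Take a nonzero subcoalgebra $\Lambda_0\subset\Lambda$ lying in $\C$ (Lemma~\ref{subcoalgebra}) and let $A={}^*\Lambda_0$ be the dual algebra. Then $\hC_A$ is the category of $\Lambda_0$-comodules. It is a full subcategory of $\N_\alpha$ to which Lemma~\ref{stability} applies. For a quotient $A'$ of any adapted algebra $A$, the same lemma applies to $\hC_{A'}\subset\hC_A$.
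\end{proof}

When $\D=\C$ and $\alpha=\id$ the category $\N_\alpha$ can be computed. We regard $\hC^e$ as an $\id$-central bimodule category through its first factor only.

\begin{lemma}
\label{N id}
The functor $\Xi:\hC^e\to\N_{\id}$, $V\mapsto V\tr-$, is a central equivalence. Here the module structure of $\Xi(X\bt X')=X\ot-\ot X'$ is given by $c_{Z,X}$.
\end{lemma}
\begin{proof}
By the definitions, $\Xi$ is a central bimodule functor and $U\Xi=\mu$. Both $U$ and $\mu$ are comonadic, so it suffices to show that the induced morphism $\Xi\mu^R\to R$ is invertible. It is a morphism of left $\hC$-module functors, so we may evaluate it at $\be$. By \eqref{projection}, the objects $\Xi(\bA)$ and $R(\be)$ are the same module functor $FL$. The two counits $U\Xi(\bA)\to\be$ and $UR(\be)\to\be$ are both given by the maps $\ev_Y$. Hence the morphism in question is the identity.
\end{proof}

\subsection{Existence of lifts}
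\label{existence section}

In this subsection $k$ is algebraically closed. Then a simple algebra $A$ in $\C$ has only scalar bimodule endomorphisms. For $Z\in\Z(\hC)$ we view $Z\ot A$ as the $A$-bimodule corresponding to the module endofunctor $Z\ot-$ of $\hC_A$. Its left action uses $c_{Z,A}^{-1}$.

\begin{lemma}
\label{density}
Let $A$ be a simple algebra in $\C$. For every $X\in\C$ the bimodule $A\ot X\ot A$ embeds in $Z\ot A$ for some $Z\in\Z(\hC)$.
\end{lemma}
\begin{proof}
Let $A^e=A\bt A$. This is an algebra in $\C^e$, and its modules in the module category $\hC$ are the $A$-bimodules.

We first show that $A^e$ is simple. If $I\subset A^e$ is an ideal, then $(\id\bt\omega)(I)$ is an $A$-subbimodule of $A\ot\omega(A)$, which is a direct sum of copies of $A$. So it equals $A\ot V$ for a subspace $V\subset\omega(A)$, and $(\omega\bt\omega)(I)=\omega(A)\ot V$. By symmetry this space also has the form $V'\ot\omega(A)$. Hence $I=0$ or $I=A^e$.

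Let $h:\hC\to\hC^e$ be the right adjoint of $-\tr A$. It is a $\C^e$-module functor, and $h(A)$ is the internal endomorphism algebra of $A$. The action of $A^e$ on $A$ gives a nonzero algebra homomorphism $A^e\to h(A)$, which is a monomorphism by simplicity. It is also a map of left $A^e$-modules. Applying the exact module functor $-\tr X$ we get an embedding of $A$-bimodules
\[
A\ot X\ot A=A^e\tr X\hookrightarrow h(A)\tr X.
\]
Finally, $Y\mapsto h(Y)\tr X$ is a $\C$-bimodule functor $\C\to\hC$. So it is isomorphic to $Z\ot-$ for an object $Z\in\Z(\hC)$, namely its value at $\be$. Therefore $h(A)\tr X\cong Z\ot A$ as bimodules.
\end{proof}

If $A$ is adapted to $\alpha$, the right action on $\hC_A$ has the form $M\ot Y=M\ot_A\Theta(Y)$ for a cocontinuous monoidal functor
\[
\Theta:\hD\to{}_A\hC_A.
\]
By \eqref{s1} and \eqref{s3}, $\sigma$ provides a monoidal isomorphism
\begin{equation}
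\label{Theta center}
\alpha(Z)\ot A\cong\Theta(Z),\qquad Z\in\Z(\hD).
\end{equation}

\begin{proposition}
\label{existence}
If $A$ is simple and adapted to $\alpha$, then $\Theta$ is an equivalence. Consequently, $\hC_A$ is a lift of $\alpha$.
\end{proposition}
\begin{proof}
By Remark~\ref{rigidity}(b), the bimodule $E\ot_A\Theta(Y)$ is exact as a functor of $E\in{}_A\hC_A$ and of $Y\in\hD$. In particular, $\Theta$ is exact. For $M\in\hC_A$ consider the composition
\[
(M\ot B)\ot_AE\xrightarrow{\sigma^{-1}\ot_AE}\alpha(B)\ot M\ot_AE\xrightarrow{\ \sigma\ }(M\ot_AE)\ot B.
\]
By \eqref{s1} it is a morphism of $\hC$-module functors of $M$. So it comes from a bimodule map $\Theta(B)\ot_AE\to E\ot_A\Theta(B)$, natural in $E$. By \eqref{s2} this map is $\Theta(c_{B,Y})$ when $E=\Theta(Y)$. Precomposing with $\Theta(\eta)\ot_AE$ we obtain maps
\[
r_E:E\to E\ot_A\Theta(B),\qquad\text{with }r_{\Theta(Y)}=\Theta(\rho_Y),
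\]
that are natural with respect to {\em all} bimodule maps.

{\em Step 1: $\Theta$ is fully faithful on $\D$.} Let $Y\in\D$ and let $f:A=\Theta(\be)\to\Theta(Y)$ be a bimodule map. Naturality of $r$ gives
\[
\Theta(\rho_Y)\,f=(f\ot_A\Theta(B))\,\Theta(\eta)=\Theta(Y\ot\eta)\,f.
\]
By Lemma~\ref{L}(iii) and the exactness of $\Theta$, the map $f$ factors through the subobject $\Hom(\be,Y)\ot A$ of $\Theta(Y)$. Since the bimodule $A$ has only scalar endomorphisms, $\Hom(\be,Y)\to\Hom(A,\Theta(Y))$ is bijective. The claim follows by duality.

{\em Step 2: $\Theta$ preserves simple objects.} Let $S\in\D$ be simple. Then $\Theta(S)\neq0$ by Step 1. Let
\[
0\to E\xrightarrow{\iota}\Theta(S)\xrightarrow{\pi}E'\to0
\]
be an exact sequence of bimodules with $E'\neq0$. The mate $u:A\to E'\ot_A\Theta(S^*)$ of $\pi$ is nonzero, hence a monomorphism. Using $\pi\iota=0$, the naturality of $r$, and \eqref{rho}, we get
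\[
0=(\pi\ot_A\Theta(B))\,\Theta(\rho_S)\,\iota=(E'\ot_A\Theta(j_S))\,(u\ot_A\Theta(S))\,\iota.
\]
The first two factors on the right are monomorphisms, by Lemma~\ref{L}(iv) and the exactness noted above. So $E=0$.

{\em Step 3: the essential image of $\D$ is closed under subquotients.} We show by induction on the length of $Y\in\D$ that every subobject $E\subset\Theta(Y)$ is $\Theta(Y')$ for some $Y'\subset Y$. We may assume $E\neq0$. By Step 2, $\Theta(Y)$ has finite length and $E$ has a subobject isomorphic to $\Theta(S)$ with $S$ simple. By Step 1 its embedding in $\Theta(Y)$ comes from an embedding $S\subset Y$. Now apply the induction hypothesis to $E/\Theta(S)\subset\Theta(Y/S)$. Closure under quotients follows from exactness.

{\em Step 4.} Every $E\in{}_A\C_A$ is a quotient of $A\ot E\ot A$. By Lemma~\ref{density} and \eqref{Theta center} the latter embeds in $\Theta(Z)$ for some $Z\in\Z(\hD)$. Having finite length, it lies in $\Theta(Y)$ for some $Y\subset Z$ of finite length. Hence $\Theta$ restricts to an equivalence $\D\simeq{}_A\C_A$. Being cocontinuous, $\Theta$ is an equivalence. The last assertion follows from Lemma~\ref{Morita}(ii).
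\end{proof}

\subsection{Uniqueness of lifts}

Here $k$ is again any perfect field. When $\hC=\hD=\Vec$, the next statement is the classification of invertible locally presentable $k$-linear categories, which is due to Stefanich \cite{St}.

\begin{proposition}
\label{uniqueness}
Let $\M_1$ and $\M_2$ be lifts of $\alpha$. There are a finite dimensional central division $k$-algebra $\Delta$ and a central equivalence $\M_2\simeq\M_1\bt\Vec_\Delta$.
\end{proposition}
\begin{proof}
Tensoring with an inverse of $\M_1$, we reduce to the case $\D=\C$, $\alpha=\id$, and $\M_1=\hC$. Put $\M=\M_2$. Using Lemma~\ref{endofunctors} we identify central endofunctors of $\hC$ and of $\M$ with vector spaces.

{\em Step 1: there are central functors $Q:\hC\to\M$ and $P:\M\to\hC$ with $PQ\neq0$.} We first show that for every nonzero $M_0\in\M$ there is a central functor $P:\M\to\hC$ with $P(M_0)\neq0$. Let $\M'$ be an inverse of $\M$. Each $M'\in\M'$ gives a left module functor
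\[
\varphi=-\bt M':\M\to\M\bt_\C\M'\simeq\hC.
\]
One of these satisfies $\varphi(M_0)\neq0$. Otherwise $M_0$ would be killed by the right action of all the objects $M'\bt M$, which generate $\M'\bt_\C\M\simeq\hC$ under colimits. For such a $\varphi$ define
\[
P_\varphi:\M\to\N_\id,\qquad P_\varphi(M)(Y)=\varphi(M\ot Y),\qquad s_{Z,Y}=\varphi(\sigma_{Z,M}\ot Y).
\]
By \eqref{s3}, $P_\varphi(M)$ is a module functor. By \eqref{s1} and \eqref{s2}, $P_\varphi$ is a bimodule functor, and it is central by construction. The functor $\id\bt\omega:\hC^e\to\hC$ is central and faithful. So by Lemma~\ref{N id} we can take $P=(\id\bt\omega)\,\Xi^{-1}P_\varphi$.

Make $\M'$ a lift of $\id$ in such a way that the equivalence $\M\bt_\C\M'\simeq\hC$ is central. By the above there is a nonzero central functor $\M'\to\hC$. Tensoring it with $\M$ gives a nonzero central functor $Q:\hC\to\M$. Now choose $P$ for $M_0=Q(\be)$.

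{\em Step 2: the category $\V$ of central functors $\hC\to\M$ is equivalent to $\Vec_\Delta$ for a division algebra $\Delta$.} The category $\V$ is cocomplete, and $v=P\circ-:\V\to\Vec$ is cocontinuous. Since $PQPQ\neq0$, the vector space $QP$ is nonzero. So $\id_\V$ is a direct summand of the functor $QP\circ-\cong v(-)\ot Q$. It follows that $v$ is faithful. It also follows that for every morphism $f$ of $\V$ there is a $g$ with $fgf=f$, because this property holds in $\Vec$ and passes to direct summands. As idempotents split in $\V$, this category is abelian and all its short exact sequences split. In particular, $v$ is exact.

Pick $0\neq x\in v(Q)$. By Zorn's lemma there is a subobject $Q'\subset Q$ maximal with the property $x\notin v(Q')$. Put $S=Q/Q'$. For every nonzero $S'\subset S$ the space $v(S')$ contains the image of $x$. Hence $S$ is indecomposable, and therefore simple. Let $\Delta=\End(S)$.

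Since $PS\neq0$, the above argument with $S$ in place of $Q$ shows that $SP\neq0$ and that $S$ is a generator of $\V$. The functor $\Hom(S,-)$ preserves direct sums. Indeed, a map from $S$ to a direct sum sends a given nonzero element of $v(S)$ into a finite subsum, so its projection to the remaining summands has a nonzero kernel and vanishes. Thus $S$ is a compact projective generator, and $\V\simeq\Vec_\Delta$.

{\em Step 3: $\Delta$ is finite dimensional and central.} Let $\Delta$ act on $\Hom(S,SPS)$ on the right through the source, and on the left through the leftmost factor of the target. The two ways of bracketing $SPS$ give an isomorphism of $\Delta$-bimodules
\[
(SP)\ot_k\Delta\cong\Delta\ot_k(PS).
\]
On the left, $SP$ is a nonzero left $\Delta$-module, so this side contains the cyclic bimodule $\Delta\ot_k\Delta$. The right side is a direct sum of copies of the regular bimodule. So $\Delta\ot_k\Delta$ embeds in $\Delta^n$ for some finite $n$, and $\dim_k\Delta\leq n$. Moreover, a central element $z\in\Delta$ must satisfy $z\ot1=1\ot z$, so $z\in k$.

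{\em Step 4: if $\Delta=k$ then $S$ is an equivalence.} Choose a nonzero linear form $\lambda:SP\to\id_\M$. Regard a vector $w\in PS$ as a morphism $\id_{\hC}\to PS$, and put
\[
\ell(w)=(\lambda S)\circ(Sw)\in\End(S)=k.
\]
Since $\lambda S\neq0$, there is a $w$ with $\ell(w)=1$. Let $e=(P\lambda)\circ(wP)\in\End(P)$. By the interchange law, the operator $eS$ on the vector space $PS$ is $w'\mapsto\ell(w')\,w$, an idempotent of rank one. The functor $-\circ S$ is faithful, because $SP\neq0$. So $e$ is an idempotent, and its image $P_0$ satisfies $P_0S\cong\id_{\hC}$. Then $(SP_0)\ot S\cong S$, so the vector space $SP_0$ is one dimensional. That is, $SP_0\cong\id_\M$.

In general, consider the category $\M\bt\Vec_{\Delta^{\mathrm{op}}}$ of left $\Delta$-modules in $\M$. By Step 3 it is again a lift of $\id$. The category of central functors from $\hC$ to it is the category of $\Delta$-bimodules, which is equivalent to $\Vec$. By Step 4 this lift is centrally equivalent to $\hC$. Hence $\M\simeq\hC\bt\Vec_\Delta$.
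\end{proof}

\section{Invertible bimodule categories and braided equivalences of centers}
\label{main section}

In this section $k$ is algebraically closed, of any characteristic.

\subsection{The Brauer-Picard group}

\begin{theorem}
\label{main}
For arbitrary tensor categories $\C$ and $\D$ the functor
\[
\Phi:\underline{\BrPic}(\C,\D)\to\underline{\mathrm{Eq}}^{br}(\Z(\hD),\Z(\hC))
\]
is an equivalence of groupoids. In particular, it induces a group isomorphism
\[
\BrPic(\C)\xrightarrow{\sim}\Aut^{br}(\Z(\hC)).
\]
Every invertible $(\hC,\hD)$-bimodule category is equivalent to $\hC_A$ for a simple algebra $A$ in $\C$, with the right action given by a tensor equivalence $\D\simeq{}_A\C_A$.
\end{theorem}
\begin{proof}
By Corollary~\ref{adapted} and Proposition~\ref{existence}, every braided equivalence has a lift of the stated form. So $\Phi$ is essentially surjective.

An isomorphism $\Phi(\M_1)\cong\Phi(\M_2)$ makes $\M_1$ and $\M_2$ lifts of the same equivalence. Its preimages under $\Phi$ are the isomorphism classes of central equivalences $\M_1\to\M_2$. There is at least one such class by Proposition~\ref{uniqueness}, in which now $\Delta=k$. There is at most one by Lemma~\ref{endofunctors}. So $\Phi$ is fully faithful. Finally, an invertible $\M$ is a lift of $\Phi(\M)$, and hence is equivalent to the lift $\hC_A$.
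\end{proof}

\begin{corollary}
\label{Morita cor}
The following conditions on tensor categories $\C$ and $\D$ are equivalent:
\begin{enumerate}
\item[(i)] $\Z(\hC)$ and $\Z(\hD)$ are equivalent as braided categories;
\item[(ii)] $\D\simeq{}_A\C_A$ as monoidal categories for some algebra $A$ in $\C$;
\item[(iii)] there is an invertible $(\hC,\hD)$-bimodule category.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{main} gives (i)$\Rightarrow$(ii), Lemma~\ref{Morita} gives (ii)$\Rightarrow$(iii), and \eqref{Phi groupoid} gives (iii)$\Rightarrow$(i).
\end{proof}

For instance, let $H$ and $H'$ be Hopf algebras with bijective antipodes, of any dimension. Their categories of all Yetter-Drinfeld modules are braided equivalent if and only if the monoidal category of $H'$-comodules is equivalent to that of $H$-equivariant bimodules over a {\em finite dimensional} $H$-comodule algebra.

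\begin{remark}
If $\C$ is finite then $L$ preserves objects of finite length, so $\Z(\hC)$ is the ind-completion of $\Z(\C)$. By the last assertion of Theorem~\ref{main}, our invertible bimodule categories are then the ind-completions of the finite invertible ones. Thus for finite categories Theorem~\ref{main} reduces to \cite[Theorem 4.1]{DN} and \cite[Theorem B]{SY}.
\end{remark}

\subsection{The Picard group of a braided tensor category}

Let $\C$ be a tensor category with a braiding $b$. There are two fully faithful monoidal functors $\hC\to\Z(\hC)$,
\[
X\mapsto X^+=(X,\,b_{X,-})\qquad\text{and}\qquad X\mapsto X^-=(X,\,b_{-,X}^{-1}).
\]
The objects $X^-$ are precisely those whose double braiding with all the $Y^+$, $Y\in\C$, is the identity. Let $\Aut^{br}(\Z(\hC);\C)$ be the group of classes of braided autoequivalences $\alpha$ that are {\em trivializable on $\C$}, i.e., admit a monoidal isomorphism $\alpha(X^+)\cong X^+$, $X\in\C$. Such an $\alpha$ and its inverse preserve the subcategory of objects $X^-$. So there is a braided autoequivalence $\partial_\alpha$ of $\C$ with
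\[
\alpha(X^-)\cong\partial_\alpha(X)^-,\qquad X\in\C.
\]

A $\hC$-bimodule category $\M$ is {\em one-sided} if it admits natural isomorphisms $d_{X,M}:X\ot M\to M\ot X$ that satisfy \eqref{s1} and \eqref{s3}, with $\alpha=\id$ and with $Z,W$ of the form $X^+$. Such isomorphisms express the right action and all its constraints through the left action and the braiding. Conversely, the same formulas make any left module category a one-sided bimodule category. Up to the convention for the braiding, this is the notion used in \cite{DN}. Let $\Pic(\C)\subset\BrPic(\C)$ consist of the classes of invertible one-sided categories.

An algebra $A$ in $\C$ is {\em Azumaya} if both functors $\C\to{}_A\C_A$, $X\mapsto X^\pm\ot A$, are equivalences. This agrees with the usual definition by \cite[Theorem 3.1]{OZ}. Two algebras $A,A'$ are {\em Morita equivalent} if $\hC_A\simeq\hC_{A'}$ as left module categories.

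\begin{theorem}
\label{Picard}
For every braided tensor category $\C$ the map $\Phi$ restricts to a group isomorphism
\[
\Pic(\C)\xrightarrow{\sim}\Aut^{br}(\Z(\hC);\C).
\]
The assignment $A\mapsto\hC_A$ is a bijection from the set of Morita classes of Azumaya algebras in $\C$ to $\Pic(\C)$.
\end{theorem}
\begin{proof}
Let $\M$ be invertible and $\alpha=\Phi(\M)$. A family $d$ satisfying \eqref{s1} and \eqref{s3} also satisfies \eqref{s2}. Indeed, computing as in \eqref{naturality},
\begin{align*}
d_{X,M\ot Y}(X\ot d_{Y,M})&=d_{Y\ot X,M}(b_{X,Y}\ot M)=(M\ot b_{X,Y})\,d_{X\ot Y,M}\\
&=(M\ot b_{X,Y})(d_{X,M}\ot Y)(X\ot d_{Y,M}).
\end{align*}
So such a family is a natural isomorphism of bimodule functors $X^+\ot-\cong-\ot X^+$ satisfying \eqref{s3}. After composing with $\sigma^{-1}$, this is the same as a monoidal isomorphism $X^+\cong\alpha(X^+)$. Thus $\M$ is one-sided if and only if $\alpha$ is trivializable on $\C$, and the first claim follows from Theorem~\ref{main}.

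Suppose that $\M$ is one-sided, and write $\M\simeq\hC_A$ as in Theorem~\ref{main}. Applying \eqref{Theta center} to $X^+$ and to $X^-$ gives monoidal isomorphisms
\begin{equation}
\label{two inductions}
X^+\ot A\cong\Theta(X)\cong\partial_\alpha(X)^-\ot A,\qquad X\in\C.
\end{equation}
Since $\Theta$ is an equivalence, $A$ is Azumaya. Conversely, if $A$ is Azumaya then the one-sided category $\hC_A$ is invertible by Lemma~\ref{Morita}(ii). The class of a one-sided category determines, and is determined by, its class as a left module category. This proves the second claim.
\end{proof}

\subsection{The Picard crossed module}

Define $\partial:\Pic(\C)\to\Aut^{br}(\C)$ by $\partial(\M)=\partial_{\Phi(\M)}$. The group $\Aut^{br}(\C)$ acts on $\Pic(\C)$ by transport of structure, so that ${}^g(\hC_A)\simeq\hC_{g(A)}$. Now that every class is known to contain an Azumaya algebra of finite length, the argument given in \cite{DN} for finite categories applies.

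\begin{corollary}
\label{crossed}
For every braided tensor category $\C$ these data form a crossed module. That is, for all $g\in\Aut^{br}(\C)$ and $\M,\N\in\Pic(\C)$,
\[
\partial({}^g\M)=g\,\partial(\M)\,g^{-1}\qquad\text{and}\qquad\M\bt_\C\N\simeq{}^{\partial(\M)}\N\bt_\C\M.
\]
\end{corollary}
\begin{proof}
The first identity holds by transport of structure. For the second, write $\M=\hC_A$ and $\N=\hC_{A'}$, and put $A''=\partial(\M)(A')$. By Lemma~\ref{Morita}(i), $\M\bt_\C\N$ is the category of modules over the algebra $\Theta(A')$. By \eqref{two inductions} this algebra is $(A'')^-\ot A$, in which the two factors are interchanged by $b_{A,A''}$. Similarly, $\hC_{A''}\bt_\C\M$ is the category of modules over $A^+\ot A''$, in which the factors are interchanged by $b_{A,A''}^{-1}$. The map $b_{A,A''}$ is an isomorphism between these two algebras.
\end{proof}

\section{Tensor categories over a perfect field}
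\label{perfect section}

\subsection{Extension of scalars}

Let $K$ be an algebraic extension of the perfect field $k$. For a locally presentable category $\M$, let $\M_K=\M\bt\Vec_K$ be the category of $K$-modules in $\M$. This operation commutes with relative tensor products. The category $\hC_K$ is the ind-completion of a tensor category $\C_K$ over $K$, see \cite{CEOP}. Every object of $\C_K$ is a summand of some $X\ot K$ with $X\in\C$, so $\Z(\hC_K)=\Z(\hC)_K$. Thus a braided equivalence $\alpha$ and its lifts can be extended to $K$.

An $\alpha_K$-central bimodule category over $K$ is the same as an $\alpha$-central bimodule category over $k$ with a $K$-linear structure preserved by both actions.

\begin{remark}
\label{descent}
If $P$ is cocontinuous and $P_K$ is an equivalence, then so is $P$. Indeed, the right adjoint of $P_K$ is induced by that of $P$. So the unit and counit for $P$ are invertible on the underlying objects of $K$-modules. Every object $M$ is a summand of such an object, namely of $M\ot K$.
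\end{remark}

\subsection{The obstruction to lifting}

Recall that $H^3(k,\mathbb{G}_m)$ is the direct limit of the groups $H^3(\mathrm{Gal}(K/k),K^\times)$ over the finite Galois extensions $K/k$.

\begin{theorem}
\label{perfect}
Let $\C$ and $\D$ be tensor categories over a perfect field $k$. Every braided equivalence $\alpha:\Z(\hD)\to\Z(\hC)$ determines a class $o(\alpha)\in H^3(k,\mathbb{G}_m)$. This class is additive under composition, and it vanishes if and only if $\alpha$ comes from an invertible bimodule category. The sequence \eqref{sequence}, in which the first map is $\Delta\mapsto\hC\bt\Vec_\Delta$, is exact.
\end{theorem}
\begin{proof}
We first find a lift over a finite extension. Let $A_1\in\C$ be adapted to $\alpha$, and choose a maximal ideal of $A_1\ot\bar k$. It is the image of a morphism from some $X\ot\bar k$ with $X\in\C$, so it is defined over a finite Galois extension $K$. The corresponding quotient $A$ of $A_1\ot K$ is adapted to $\alpha_K$ by Corollary~\ref{adapted}. Its functor $\Theta$ becomes an equivalence over $\bar k$ by Proposition~\ref{existence}, so it is an equivalence by Remark~\ref{descent}. By Lemma~\ref{Morita}(ii), $\M=(\hC_K)_A$ is a lift of $\alpha_K$.

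Let $\Gamma=\mathrm{Gal}(K/k)$. Twisting the $K$-linear structure of $\M$ by $g\in\Gamma$ gives another lift of $\alpha_K$. By Proposition~\ref{uniqueness} it differs from $\M$ by a central division $K$-algebra. We enlarge $K$ so as to split these finitely many algebras. Then for every $g\in\Gamma$ the category $\M$, viewed as an $\alpha$-central category over $k$, has a $g$-semilinear central autoequivalence.

Let $\G$ be the categorical group of all semilinear central autoequivalences of $\M$. By Lemma~\ref{endofunctors} over $K$ we have $\pi_0(\G)=\Gamma$ and $\pi_1(\G)=K^\times$, with the Galois action. Define $o(\alpha)$ to be the image of the class in $H^3(\Gamma,K^\times)$ of the associativity constraint of $\G$.

Enlarging $K$ inflates this class. By Proposition~\ref{uniqueness}, any two lifts over finite extensions become centrally equivalent over a larger one. So $o(\alpha)$ can be computed from any such lift and depends only on the isomorphism class of $\alpha$. Let $\M'$ be a lift of $\beta_K$, with $K$ large enough, and let $\G'$ and $\G''$ be the categorical groups of $\M'$ and of the relative tensor product of $\M$ and $\M'$. Tensoring autoequivalences gives a monoidal functor $\G\times_\Gamma\G'\to\G''$, which is the identity on $\pi_0$ and the multiplication on $\pi_1$. Hence $o(\alpha\beta)=o(\alpha)+o(\beta)$.

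If $\alpha$ has a lift $\M_0$ over $k$, then the action of $\Gamma$ on $(\M_0)_K$ is a monoidal section of $\G\to\Gamma$, so $o(\alpha)=0$.

Conversely, let $o(\alpha)=0$. After enlarging $K$ there is a monoidal section $g\mapsto P_g$. The category $\M_0$ of $\Gamma$-equivariant objects of $\M$ is an $\alpha$-central bimodule category, and $(\M_0)_K\simeq\M$ by Galois descent. Let $M_0=\bigoplus_gP_g(A)\in\M_0$ be the object induced from $A$. The right adjoint of $-\ot M_0:\hC\to\M_0$ is the forgetful functor $\M_0\to(\hC_K)_A\to\hC$, which is cocontinuous and conservative. So $\M_0\simeq\hC_{A_0}$ for an algebra $A_0$ whose underlying object is that of $M_0$, and hence lies in $\C$. The functor $\hD\to{}_{A_0}\hC_{A_0}$ given by the right action becomes an equivalence over $K$, because $\M$ is invertible. By Remark~\ref{descent} and Lemma~\ref{Morita}(ii), $\M_0$ is a lift of $\alpha$.

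Finally, the kernel of $\Phi$ consists of the classes of lifts of the identity. By Proposition~\ref{uniqueness} these are the classes of the categories $\hC\bt\Vec_\Delta$.
\end{proof}

\section{Examples}
\label{examples}

In this section $k=\mathbb{C}$.

\subsection{Pointed categories}

For a group $G$ let $\mathrm{vec}_G$ be the category of finite dimensional $G$-graded spaces. The center of its ind-completion consists of all Yetter-Drinfeld modules over $kG$. The group of tensor autoequivalences of $\mathrm{vec}_G$ is $H^2(G,k^\times)\rtimes\Aut(G)$. Twisting the regular bimodule category by an autoequivalence gives the trivial class precisely when the autoequivalence is conjugation by an invertible object. So there is an embedding
\begin{equation}
\label{Out}
H^2(G,k^\times)\rtimes\Out(G)\hookrightarrow\BrPic(\mathrm{vec}_G).
\end{equation}

\begin{proposition}
\label{torsion-free}
If $G$ is torsion-free then \eqref{Out} is an isomorphism. Hence the group of braided autoequivalences of the category of all Yetter-Drinfeld modules over $kG$ is $H^2(G,k^\times)\rtimes\Out(G)$.
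\end{proposition}
\begin{proof}
Put $\C=\mathrm{vec}_G$. By Theorem~\ref{main}, an invertible bimodule category has the form $\hC_A$ for a simple algebra $A$ in $\C$. Let $S$ be a simple object of $\C_A$. The support of $S$ is finite, so its stabilizer in $G$ is trivial. Thus the shifts $g\ot S$ are pairwise non-isomorphic simple modules. Since $A$ is simple, it embeds as a right module in $S^*\ot S$, which is a direct sum of shifts of $S$. So every $A$-module is a direct sum of shifts of $S$, and $-\ot S:\hC\to\hC_A$ is an equivalence. Hence $\hC_A$ is a twist of the regular bimodule category.
\end{proof}

\subsection{Failure for the center without ind-completion}

The category $\Z(\C)$ consists of the dualizable objects of $\Z(\hC)$. So \eqref{small Phi} is defined for every tensor category, by restricting \eqref{big Phi}.

\begin{example}
Let $G$ be the free group on $x,y$ and let $\C=\mathrm{vec}_G$. By Proposition~\ref{torsion-free}, $\BrPic(\C)\cong\Out(G)$ is countable. All nontrivial conjugacy classes of $G$ are infinite, so $\Z(\C)$ is the symmetric category of finite dimensional representations $(V,x,y)$ of $G$. Let $x=x_sx_u$ be the Jordan decomposition. For $t\in k^\times$ the functor
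\[
(V,\,x,\,y)\mapsto(V,\,x_s\exp(t\log x_u),\,y)
\]
is a braided autoequivalence, and it acts on $\mathrm{Ext}^1(\be,\be)=k^2$ by $\mathrm{diag}(t,1)$. So $\Aut^{br}(\Z(\C))$ is uncountable, and \eqref{small Phi} is not surjective.
\end{example}

\begin{example}
Let $G$ be the group of even finitary permutations of a countably infinite set and let $\C=\mathrm{vec}_G$. The group $G$ is infinite and simple, so its nontrivial conjugacy classes are infinite. It contains $(\mathbb{Z}/2\mathbb{Z})^n$ for all $n$, so its finite dimensional representations are not faithful, and hence are trivial. Thus $\Z(\C)$ is the category of finite dimensional vector spaces. Since $\Out(G)\neq1$, the map \eqref{small Phi} is not injective. Also, $\Z(\hC)$ contains all representations of $G$, so $\C$ is not Morita equivalent to the category of vector spaces. Hence $\Z(\C)$ does not determine the Morita class of $\C$.
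\end{example}

\begin{example}
The map \eqref{small Phi} can fail to be injective even on $\Pic(\C)$. Let $\C$ be the category of finite dimensional rational representations of $PGL_2$. Let $\M$ consist of the rational representations of $SL_2$ on which $-1$ acts by $-\id$. Then $\M\simeq\hC_A$ for the Azumaya algebra $A=\End(k^2)$. Its class in $\Pic(\C)$ is nontrivial, since an equivalence $\hC\simeq\M$ would give an object $S\in\M$ with $S\ot S^*\cong\be$.

An object of $\Z(\C)$ is a finite dimensional conjugation-equivariant module over the algebra of functions on $PGL_2$, so it is supported at the identity. The formal neighborhoods of the identity in $SL_2$ and $PGL_2$ coincide. So the half braiding of such an object extends, naturally and compatibly with tensor products, to all representations of $SL_2$. These extensions satisfy \eqref{s1}--\eqref{s3} with $\alpha=\id$. Hence $\Phi(\M)$ restricts to the identity on $\Z(\C)$, although it is nontrivial on $\Z(\hC)$ by Theorem~\ref{Picard}.
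\end{example}

\end{document}
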